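\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}
\title{\bf EXACT ONE-LOOP ENTROPY DEFICITS\\ OF BLACK HOLES INSIDE MIRRORS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Page argued that a reflecting shell, lowered to a small distance $D$ from a black hole of mass $M$ and area $A$, leaves the total entropy below $A/4$ by $A/(360\pi D^2)$ for each bosonic helicity. Calculating the energy that the moving shell sends through the horizon gives the exact one-loop answer, in which Casimir effects enter at leading order. For a minimally coupled scalar and a Dirichlet shell the deficit is more than 20 times Page's value, and no other stable linear mirror at that distance does as well. For a conformally coupled scalar and a Neumann shell it exceeds his value by the unbounded factor $60\ln(M/D)$. For photons and a conducting shell it has the opposite sign.
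\end{abstract}

The Generalized Second Law \cite{Bek} assigns to a black hole and its surroundings the total entropy
\begin{equation}
S=\frac14A+S_{\rm m},
\end{equation}
where $A$ is the horizon area and $S_{\rm m}$ is the contribution of the matter outside. (Planck units are used throughout.) Page \cite{P1,P2} pointed out that $S$ can be less than $A/4$. He enclosed a Schwarzschild hole of mass $M$ in a perfectly reflecting shell of radius $R$, with vacuum outside, and contracted the shell adiabatically. This holds $S$ fixed while changing $A$.

Let $U=1-2M/R$, so that a shell near the horizon is at a proper distance $D\approx4MU^{1/2}$ from it. Define the deficit coefficient $\gamma$ by
\begin{equation}
\frac14A-S=\frac{\gamma}{360\,U}\approx\frac{\gamma A}{360\pi D^2}.
\label{gamma}
\end{equation}
For free massless conformal fields with $n_b$ bosonic and $n_f$ fermionic helicities, Page found that as $U\to0$,
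\begin{equation}
\gamma\to n_b+\frac78n_f .
\label{page}
\end{equation}
His derivation treats the thermal atmosphere as a fluid and assumes that the Casimir effects of the shell are subleading. He noted in \cite{P2} that a test would require quantum field theory with a slowly moving boundary, and he left that calculation undone. I know of no later improvement of Eq.~(\ref{page}).

Here I carry out the calculation for massless scalars with curvature coupling $\xi$ and for the electromagnetic field. As in \cite{P2}, the backreaction is taken to first order in $\hbar$ and the process is infinitely slow, but the fields are now treated exactly. The outcome is the entropy formula (\ref{sigma}) below. It has four consequences, each stated for a single field.

(i) For a scalar that vanishes on the shell, $\gamma$ tends as $U\to0$ to a number $\gamma_\xi$ given by the explicit integral (\ref{gxi}). For minimal and conformal coupling,
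\begin{equation}
20<\gamma_0<24,\qquad 1.6<\gamma_{1/6}<4,
\label{res1}
\end{equation}
whereas the fluid model gives 1.

(ii) For $\xi\le0$, this Dirichlet shell gives a larger deficit than any other stable linear mirror confined to $r\ge R$, whatever its thickness or internal structure. In particular, for minimal coupling the coefficient $\gamma_0$ is the best possible.

(iii) For a scalar $\phi$ with the Neumann condition $\partial_r(r\phi)=0$,
\begin{equation}
\gamma=180\,\xi\ln\frac1U+O(1).
\label{res3}
\end{equation}
Thus for Page's conformally coupled scalar, $\gamma=60\ln(M/D)+O(1)$, and the deficit is not bounded by any constant times $A/D^2$.

(iv) For the electromagnetic field inside a perfect conductor, $\gamma$ tends to a number $\gamma_{\rm em}$, given by Eq.~(\ref{gem}), with
\begin{equation}
\gamma_{\rm em}<-16,
\label{res4}
\end{equation}
whereas the fluid model gives $+2$. Squeezing a conductor close to the horizon shrinks the black hole and leaves $S>A/4$.

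The fluid model fails because the local temperature at the shell is $1/(2\pi D)$. The thermal wavelength is therefore longer than the gap between shell and horizon, however small the gap is made. Waves that geometric optics would turn back below the shell can tunnel to it, and the entropy they gain or lose depends on the phase with which they are reflected.

Several ingredients come from earlier work. The flux calculation is a bosonic version of the theory of adiabatic quantum pumps \cite{AEGS}. Writing a thermal entropy in terms of phase shifts goes back to Beth and Uhlenbeck \cite{BU}, and such mode counting is familiar for black holes \cite{tH,LP}. The term proportional to $\xi$ is Wald's correction to the horizon entropy \cite{Wald}, whose classical effects were studied by Ford and Roman \cite{FR}. Related calculations with boundaries include the one-loop entropy of a two-dimensional hole in a cavity \cite{FFZ}, and the vacuum polarization in a spherical cavity \cite{Els} and near an accelerated plate \cite{Sah}. An ordering of Dirichlet, Robin and Neumann entropies like that in (ii) was found by Berthiere and Solodukhin \cite{BS} for a flat wall perpendicular to an entangling surface.

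To begin the calculation, we need the reflection phase of a static mirror. By Birkhoff's theorem the background inside the shell is Schwarzschild, whatever the mass of the shell and whatever holds it up. Write
\begin{equation}
\kappa=\frac1{4M},\qquad\beta=\frac{2\pi}{\kappa},\qquad\nu=\frac\omega\kappa,
\end{equation}
and let a prime denote the derivative with respect to the tortoise coordinate $r_*$, whose value at the shell is $R_*$. Each partial wave is a canonically normalized real field $\psi(t,r_*)$, which at frequency $\omega$ obeys
\begin{equation}
\psi''=(V-\omega^2)\psi,\qquad
V=\left(1-\frac{2M}r\right)\left(\frac{l(l+1)}{r^2}+\frac{2M\eta}{r^3}\right).
\label{wave}
\end{equation}
For the scalar, $\phi=\sum\psi_{lm}Y_{lm}/r$ with $\eta=1$ and $l\ge0$. For the electromagnetic field \cite{Whe} there are two polarizations, with $\eta=0$ and $l\ge1$. A perfect conductor imposes $\psi=0$ on the transverse electric one and $\psi'=0$ on the transverse magnetic one.

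Let $u=ae^{i\theta}$ be the solution with $a\to1$ and $\theta-\omega r_*\to0$ at the horizon. Then Eq.~(\ref{wave}) is equivalent to
\begin{equation}
\theta'=\frac{\omega}{a^2},\qquad a''=(V-\omega^2)a+\frac{\omega^2}{a^3}.
\label{amp}
\end{equation}

By a linear mirror I mean a spherically symmetric apparatus in $r\ge R$ that responds linearly, dissipates nothing and transmits nothing. Seen from inside, it imposes a condition
\begin{equation}
\psi'=-h_l(\omega)\psi\quad\hbox{at } r=R .
\label{bc}
\end{equation}
Here $h_l$ is real, even, meromorphic, finite at $\omega=0$, and nonincreasing between its poles for $\omega>0$. The last property is Foster's reactance theorem \cite{Fos}. For example, oscillators of frequencies $\omega_j$ coupled to $\psi(R)$ give
\[
h=h_0-m\omega^2-\sum_j\frac{c_j^2}{\omega_j^2-\omega^2},\qquad m\ge0 .
\]
I call the mirror stable if in addition $a'/a+h_l>0$ at $r=R$ and $\omega=0$, as is needed for static perturbations to have positive energy. The Neumann shell is the case $h=0$, and the Dirichlet shell is the limit $h\to+\infty$.

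The mode that obeys Eq.~(\ref{bc}) is $u-e^{2i\delta}u^*$, where
\begin{equation}
\delta=\theta(R)+\chi,\qquad
\chi=\arg\left(\frac{a'}a+h+\frac{i\omega}{a^2}\right)_{r=R}+\pi n(\omega).
\label{delta}
\end{equation}
For $\omega>0$ the argument is taken in $(0,\pi)$, and $n(\omega)$ counts the poles of $h$ between $0$ and $\omega$. At each pole $h$ jumps from $-\infty$ to $+\infty$, so the argument falls from $\pi$ to $0$ just as $n$ rises by one. Hence $\delta$ is continuous in $\omega$. Stability gives $\delta(0)=0$, so this branch also varies continuously when one stable mirror is deformed into another. For the Dirichlet shell $\chi=0$.

Now let the mirror be moved or otherwise altered over a long time $\tau$, remaining stable throughout. I take the limit $\tau\to\infty$ in each partial wave. Close to the horizon $V$ is negligible, and $\psi$ is the sum of a function of $t-r_*$ and a function of $v=t+r_*$. Call their derivatives $J_{\rm out}$ and $J_{\rm in}$. Regularity on the future horizon makes $J_{\rm out}$ thermal, whatever the mirror does \cite{Haw}. Its commutator and mean anticommutator at time separation $\Delta t$ have the form $\int_{-\infty}^{\infty}g(\omega)e^{-i\omega\Delta t}d\omega/4\pi$, with
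\begin{equation}
g=\omega\qquad\hbox{and}\qquad g=\omega\coth(\beta\omega/2)
\label{spectra}
\end{equation}
respectively.

Reflection turns $J_{\rm out}$ into $J_{\rm in}$ by a real linear map. The time-frequency (Weyl) symbol of this map is $s(\omega,v)=-e^{2i\delta(\omega,v)}+O(1/\tau)$, where $\delta(\omega,v)$ is the phase (\ref{delta}) of the instantaneous mirror. Symbols compose by the rule
\[
s_1\star s_2=s_1s_2+\frac i2(\partial_\omega s_1\,\partial_vs_2-\partial_vs_1\,\partial_\omega s_2)+O(\tau^{-2}).
\]
Either spectrum in Eq.~(\ref{spectra}) is therefore mapped to
\begin{equation}
s\star g\star s^*=(1+b)\,g+2\dot\delta\,\partial_\omega g+O(\tau^{-2}),
\label{moyal}
\end{equation}
where the dot is $\partial_v$ and $b(\omega,v)=O(1/\tau)$ does not depend on $g$.

The function $b$ contains the first nonadiabatic correction to $s$, but we do not have to calculate that correction. Since $J_{\rm in}$ has the same canonical commutator as $J_{\rm out}$, the spectrum $g=\omega$ must be mapped to itself, and so $b=-2\dot\delta/\omega$. The anticommutator spectrum then changes by $2\dot\delta\,\omega\,\partial_\omega\coth(\beta\omega/2)$. The zero-point part has cancelled, and the net energy flux into the hole is the finite quantity
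\begin{equation}
\langle J_{\rm in}^2\rangle-\langle J_{\rm out}^2\rangle
=-\frac1{4\pi}\int_0^\infty\frac{\beta\omega\,\dot\delta\,d\omega}{\sinh^2(\beta\omega/2)}+O(\tau^{-2}).
\label{flux}
\end{equation}
The remainder acts for a time $\tau$ and so transfers no energy in the limit. As a check, a Dirichlet wall with $V=0$ has $\delta=\omega R_*$. Equation (\ref{flux}) then gives $-\pi\dot R_*/(3\beta^2)$, which is the Doppler change of the thermal flux $\pi/(12\beta^2)$.

It is convenient to introduce the normalized average
\begin{equation}
\overline X=6\pi\int_0^\infty\frac{\nu^2X(\nu)\,d\nu}{\sinh^2\pi\nu}.
\label{avg}
\end{equation}
Expanding $1/\sinh^2\pi\nu$ in exponentials gives
\begin{equation}
\overline{\nu^p}=\frac{\Gamma(p+3)\,\zeta(p+2)}{2\zeta(2)(2\pi)^p},\qquad
\overline{\nu^2}=\frac15,\qquad\overline{\nu^4}=\frac17 .
\label{mom}
\end{equation}
The Einstein equation on the horizon is $dM/dv=A\langle T_{vv}\rangle$, and $dA/4=\beta\,dM$. To first order in $\hbar$ we may hold $M$ fixed in the flux. By Eq.~(\ref{flux}), each partial wave then changes $A/4$ by $-\frac16\overline{\Delta\delta/\nu}$, where $\Delta$ denotes the final value minus the initial one.

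For a nonminimally coupled scalar, $T_{vv}$ on the horizon has the further term
\[
-\xi\nabla_v\nabla_v\phi^2=-\xi(\partial_v^2-\kappa\partial_v)\phi^2 .
\]
Integrated between two stationary states, it adds $2\pi\xi A\,\Delta\langle\phi^2\rangle$ to $A/4$. Near the horizon the stationary modes are proportional to $\sin(\omega|r_*|+\delta)$, so
\begin{equation}
\Delta\langle\psi^2\rangle=\int_0^\infty\frac{d\omega}{\pi\omega}\coth\frac{\beta\omega}2\,
\sin(2\omega|r_*|+\delta_{\rm initial}+\delta_{\rm final})\sin\Delta\delta .
\end{equation}
As $r_*\to-\infty$, Dirichlet's integral gives the limit $\beta^{-1}\partial_\omega\Delta\delta|_{\omega=0}$. Since $A\,\Delta\langle\phi^2\rangle=\sum(2l+1)\Delta\langle\psi^2\rangle$, each partial wave adds a further $\xi(\Delta\delta/\nu)_{\nu=0}$ to $A/4$.

Collecting these contributions, we find that the quantity conserved in every adiabatic process is
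\begin{equation}
S=\frac14A+\sigma,\qquad
\sigma=\sum_l(2l+1)\left[\frac16\,\overline{\Delta\delta_l/\nu}-\xi\,(\Delta\delta_l/\nu)_{\nu=0}\right].
\label{sigma}
\end{equation}
For photons one sets $\xi=0$ and sums over both polarizations. After an integration by parts, the first term in $\sigma$ is the thermal entropy of bosons with the density of states $\partial_\omega\Delta\delta_l/\pi$.

Like Page, I fix the zero of entropy by setting $S=A/4$ for an initial shell at a distance of order $M$. I use a Dirichlet shell, or for photons a conductor, at $R=5M/2$, and I consider only $R\le5M/2$. This convention omits a term that does not depend on the final mirror and is expected to be of order $\ln M$ \cite{P2}. Independently of any convention, the area changes by $-4\sigma$.

Result (ii) now follows. Let $\sigma_D(R)$ be the value of $\sigma$ for a Dirichlet shell. For any other stable linear mirror at $R$, Eqs.~(\ref{delta}) and (\ref{sigma}) give
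\begin{equation}
\sigma-\sigma_D(R)=\sum_l(2l+1)\left[\frac16\,\overline{\chi_l/\nu}-\xi\,(\chi_l/\nu)_{\nu=0}\right].
\label{compare}
\end{equation}
By Eq.~(\ref{delta}), $\chi_l>0$ at every positive frequency unless that partial wave obeys the Dirichlet condition. Hence for $\xi\le0$,
\begin{equation}
\frac14A-S\le-\sigma_D(R),
\label{bound}
\end{equation}
with equality only for the Dirichlet shell. No near-horizon approximation has been made here.

To evaluate $\sigma_D$, use $\theta'=\omega/a^2$ and $dU/dR_*=2\kappa U(1-U)^2$, which give
\begin{equation}
\frac{d\sigma_D}{dU}=\frac1{12\,U(1-U)^2}\sum_l(2l+1)\left[\,\overline{a_l^{-2}}-6\xi\,(a_l^{-2})_{\nu=0}\right]_{r=R}.
\label{dsigma}
\end{equation}
For $\xi=0$ every term is positive, so the area grows at every stage of the squeezing.

Next let the shell approach the horizon. Define
\begin{equation}
y=\frac12x^2=2U[\,l(l+1)+\eta\,].
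\end{equation}
As $U\to0$ at fixed $x$, the potential tends to $\kappa^2x^2e^{2\kappa(r_*-R_*)}$. Up to a constant phase, $u$ then tends to $\Gamma(1+i\nu)I_{i\nu}(xe^{\kappa(r_*-R_*)})$. By the series for a product of Bessel functions (\cite{DLMF}, Sec.~10.31), the limit of $a^2$ at the shell is
\begin{equation}
B_\nu(y)=|\Gamma(1+i\nu)I_{i\nu}(x)|^2
=1+\sum_{j=1}^\infty\frac{(2j-1)!!}{j!}\,\frac{y^j}{\prod_{k=1}^j(k^2+\nu^2)} .
\label{B}
\end{equation}
For a Neumann shell, $\cot\chi=aa'/\omega$ tends to $y\,\partial_yB_\nu/\nu$. The sums over $l$ become integrals,
\begin{align}
2U\sum_l(2l+1)\,\overline{a_l^{-2}}&\to\overline F,&
F(\nu)&=\int_0^\infty\frac{dy}{B_\nu(y)},
\label{F}\\
2U\sum_l(2l+1)\,\overline{\chi_l/\nu}&\to\overline H,&
H(\nu)&=\frac1\nu\int_0^\infty dy\,\arctan\frac{\nu}{y\,\partial_yB_\nu},
\label{H}
\end{align}
and Eq.~(\ref{F}) also holds with the average replaced by the value at $\nu=0$.

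Taking these limits under the sums and averages requires bounds that are uniform in $U$. They follow from the fact that $V'\ge0$ for $r\le5M/2$. For any constant $\theta_1$, the real solution $w=a\sin(\theta-\theta_1)$ obeys
\begin{equation}
w'^2+(\omega^2-V)w^2\le\omega^2,
\end{equation}
because the left side starts from $\omega^2$ at the horizon and has the derivative $-V'w^2$. Choosing $\theta_1=\theta$ at any given point shows that $a\ge1$. Choosing $\theta_1=\theta-\pi/2$ at the turning point $V=\omega^2$ shows that $a'\ge-\omega$ there. Beyond the turning point, Eq.~(\ref{amp}) gives $a''\ge(V-\omega^2)a\ge0$.

On the interval $R_*-2/\kappa\le r_*\le R_*$ one has $1-2M/r\ge e^{-4}U$. There are therefore positive numerical constants $c$ and $C$ such that $y\ge C\nu(1+\nu)$ implies both $V-\omega^2\ge(c\kappa x)^2$ on this interval and $c^2\kappa x^2\ge\omega$. The first half of the interval then makes $a'$ nonnegative. The second half gives $a\ge\cosh cx$ and $a'\ge c^2\kappa x^2$ at the shell. Thus
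\begin{equation}
\frac1{a^2}\le\frac1{\cosh^2cx},\qquad
\frac\chi\nu\le\frac1{c^2x^2\cosh cx}\qquad\hbox{for } y\ge C\nu(1+\nu),
\end{equation}
while for smaller $y$ we have $a^{-2}\le1$ and $\chi/\nu<\pi/\nu$.

These bounds are nonincreasing in $y$. Their integrals over $y$ are $O(1+\nu^2)$ and $O(1+\nu+|\ln\nu|)$, both of which have finite averages (\ref{avg}). The weight $2U(2l+1)$ is the length of the interval $[2Ul^2,2U(l+1)^2]$. The $l$th value of $y$ lies in that interval and is at least half its upper end. Dominated convergence therefore gives Eqs.~(\ref{F}) and (\ref{H}), with finite limits.

Integrating Eq.~(\ref{dsigma}) now gives $24\,U\sigma_D\to-\overline F+6\xi F(0)$, or
\begin{equation}
\gamma_\xi=15\left[\,\overline F-6\xi F(0)\right].
\label{gxi}
\end{equation}
The electromagnetic field has one Dirichlet and one Neumann polarization, so Eqs.~(\ref{compare}) and (\ref{H}) give
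\begin{equation}
\gamma_{\rm em}=30\left(\overline F-\overline H\right).
\label{gem}
\end{equation}

Page's value is the geometric-optics approximation to these formulas. In that approximation $1/B_\nu$ is $(1-x^2/\nu^2)^{1/2}$ for $x<\nu$ and zero otherwise, and the extra phase $\chi$ is dropped. Then $F=\nu^2/3$, and Eq.~(\ref{mom}) gives $15\overline F=1$ for each helicity, in agreement with Eq.~(\ref{page}). However, the approximation needs $\nu\gg1$, and the mean square of $\nu$ is only $1/5$.

Let us now derive the numerical bounds (\ref{res1}). For $j\ge1$ the product in Eq.~(\ref{B}) lies between $(1+\nu^2)(j!)^2$ and $(1+\nu^2)^j(j!)^2$. Comparing the series term by term,
\begin{equation}
B_0\!\left(\frac{y}{1+\nu^2}\right)\le B_\nu(y)\le\frac{B_0(y)+\nu^2}{1+\nu^2},\qquad
\partial_yB_\nu\le\partial_yB_0 .
\label{terms}
\end{equation}
Also $B_0=I_0(x)^2$, and the first three terms of the series for $I_0(x)$ sum to $(1+y/4)^2$. It follows that
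\begin{equation}
F(0)<\int_0^\infty\frac{dy}{(1+y/4)^4}=\frac43,\qquad F(\nu)\le(1+\nu^2)F(0).
\end{equation}
Therefore
\begin{equation}
\overline F<\frac85,\qquad\overline F-F(0)<\frac4{15},
\label{upper}
\end{equation}
which are the upper bounds in (\ref{res1}).

For the lower bounds, change the integration variable to $L=\ln B_0$, with the Jacobian
\begin{equation}
q=\frac{dy}{dL}=\frac{xI_0(x)}{2I_1(x)}=1+\frac y4+O(y^2).
\end{equation}
Bessel's equation gives $yq_y=q-q^2+y/2$, and differentiating this gives $yq_{yy}=1/2-2qq_y$. The function $Q=qq_y-1/4$ thus obeys $Q_y+2qQ/y=q_y^2$, or
\begin{equation}
\partial_y(x^2I_1^2Q)=x^2I_1^2q_y^2\ge0 .
\end{equation}
Since $x^2I_1^2Q$ vanishes at $y=0$, we have $Q\ge0$, and so
\begin{equation}
\frac{dq}{dL}=qq_y\ge\frac14,\qquad q\ge1+\frac L4 .
\label{q}
\end{equation}
In particular,
\begin{equation}
F(0)=\int_0^\infty qe^{-L}dL\ge\frac54 .
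\end{equation}
With $z=e^{-L}$, the upper bound on $B_\nu$ in Eq.~(\ref{terms}) gives
\begin{equation}
F(\nu)-F(0)\ge\int_0^1\left(1-\frac{\ln z}4\right)\frac{\nu^2(1-z)}{1+\nu^2z}\,dz
\ge\frac{11}{16}\nu^2-\frac{29}{144}\nu^4,
\end{equation}
where the last step uses $1/(1+\nu^2z)\ge1-\nu^2z$. Averaging with Eq.~(\ref{mom}),
\begin{equation}
\overline F-F(0)\ge\frac{11}{80}-\frac{29}{1008}>0.108 .
\end{equation}
Hence $\gamma_{1/6}>1.62$ and $\gamma_0>20.37$, which completes result (i).

For photons we need a lower bound on $H$. Because $q$ increases with $L$, we have $y\le qL$, and hence $y\,\partial_yB_\nu\le ye^L/q\le Le^L$. Concavity of the arctangent gives $\arctan(e^{-L}X)\ge e^{-L}\arctan X$ for $X\ge0$. Using Eq.~(\ref{q}) again,
\begin{align}
H(\nu)&\ge\frac1\nu\int_0^\infty\left(1+\frac L4\right)e^{-L}\arctan\frac\nu L\,dL\nonumber\\
&=\frac1\nu\int_0^\nu\left[G(k)+\frac{1-kf(k)}4\right]dk,
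\label{Hlow}
\end{align}
where
\begin{equation}
f(k)=\int_0^\infty\frac{k\,e^{-L}dL}{L^2+k^2},\qquad
G(k)=\int_0^\infty\frac{L\,e^{-L}dL}{L^2+k^2}.
\end{equation}
These are the auxiliary functions of the sine and cosine integrals (\cite{DLMF}, Chap.~6). They obey $df/dk=-G$ and $dG/dk=f-1/k$, and $G+\ln k\to-C_E$ as $k\to0$, where $C_E$ is Euler's constant. Since $f$ is positive and decreasing,
\begin{equation}
G(k)+\ln k+C_E=\int_0^kf\,dk\ge kf(k).
\end{equation}
The bracket in Eq.~(\ref{Hlow}) is therefore at least $1/4-C_E-\ln k$, and so $H(\nu)\ge5/4-C_E-\ln\nu$. The average of $\ln\nu$ is the derivative of Eq.~(\ref{mom}) at $p=0$, which leads to
\begin{equation}
\overline H\ge\ln2\pi-\frac{\zeta'(2)}{\zeta(2)}-\frac14>1.837+0.569-0.25>2.15 .
\end{equation}
With Eqs.~(\ref{gem}) and (\ref{upper}), this gives $\gamma_{\rm em}<30(1.6-2.15)=-16.5$, which is result (iv).

This sign has a familiar analogue. Two conducting plates at high temperature have a positive Casimir entropy proportional to their area divided by the square of their separation \cite{FMR}. Here the horizon takes the place of one plate.

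It remains to derive result (iii). For a scalar and a Neumann shell, we have shown that $\sigma_D$ and the first part of the sum (\ref{compare}) are $O(1/U)$. The second part needs only the static solution, which is $a=(r/2M)P_l(r/M-1)$ with $P_l$ a Legendre polynomial. Put $\epsilon=R/M-2=2U/(1-U)$ and $\lambda=l(l+1)$. Then
\begin{equation}
\left(\frac{\chi_l}\nu\right)_{\nu=0}=\frac\kappa{aa'}=\frac1{\epsilon Z_l},\qquad
Z_l=P_l\left[P_l+(2+\epsilon)\frac{dP_l}{d\epsilon}\right],
\end{equation}
where
\begin{equation}
P_l=P_l(1+\epsilon)=\sum_{j=0}^l\frac{(\epsilon/2)^j}{(j!)^2}\prod_{k=0}^{j-1}[\lambda-k(k+1)] .
\end{equation}
Each product here lies between $0$ and $\lambda^j$. For $\lambda\epsilon\le1$ we thus have $Z_l=(1+\lambda)[1+O(\lambda\epsilon)]$ and $Z_l\ge1+\lambda$. For $\lambda\epsilon>1$ the term $j=1$ gives $Z_l\ge\lambda^2\epsilon/2$. The error terms in the first range and the whole of the second range each contribute $O(1)$ to $\sum(2l+1)/Z_l$, so
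\begin{equation}
\sum_l\frac{2l+1}{Z_l}=\sum_{\lambda\le1/\epsilon}\frac{2l+1}{1+\lambda}+O(1)=\ln\frac1\epsilon+O(1).
\end{equation}
Consequently
\begin{equation}
\frac14A-S=\frac{\xi}{2U}\ln\frac1U+O\!\left(\frac1U\right)
=\frac{A}{\pi D^2}\left[\xi\ln\frac MD+O(1)\right],
\label{log}
\end{equation}
which is Eq.~(\ref{res3}). It also shows that the restriction to $\xi\le0$ in the bound (\ref{bound}) cannot be removed.

The logarithm comes from fluctuations that are nearly uniform across the gap. They behave like a massless field on the two-dimensional horizon and make $\langle\phi^2\rangle$ large there. Since the effect acts through the coupling $\xi$, it matters that $A$ is measured in the metric to which the scalar is so coupled, as it is in \cite{P1}.

We should next ask how far these first-order results can be trusted. For $N$ identical fields, each reflected separately, the fractional deficit is
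\begin{equation}
1-\frac{4S}A\approx\frac{N\gamma}{90\pi D^2}.
\end{equation}
A given fraction is thus reached at a distance $\gamma^{1/2}$ times larger than in the fluid model. On dimensional grounds the Casimir stress in the gap is of order $N/D^4$, and it perturbs the metric there by an amount of order $N/D^2$. I therefore expect the first-order treatment to require $D^2\gg N$, though I have not bounded the higher orders.

This estimate bears on a puzzle in \cite{P1}, where a very large $N$ seemed to allow a negative total entropy without Planckian curvature. By results (i) and (ii), no linear mirror for minimally coupled scalars makes the first-order entropy negative unless $D^2<0.085N$. The estimate above indicates that the interior would by then be far from Schwarzschild. The fluid model gives no such warning, because it leaves out the Casimir stress.

For conformal scalars and a Neumann shell, Eq.~(\ref{log}) taken at face value gives a fixed fractional deficit at arbitrarily large $D$, and hence at arbitrarily small curvature, if $M$ is large enough. That is only an extrapolation. The modes responsible for the logarithm are close to instability and may be sensitive to corrections of higher order in $\hbar$.

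Finally, consider the more realistic shell proposed in \cite{P1}, a charged superconducting aluminum foil with $1/U\approx2.12\times10^{19}$. It lies light seconds from the horizon, so $N/D^2$ is negligible. Treating the foil as a perfect reflector of photons, Page obtained $A/4-S\approx1.18\times10^{17}$. With the foil taken as a perfect conductor, result (iv) gives instead
\begin{equation}
S-\frac14A>\frac{16}{360\,U}>9\times10^{17}.
\end{equation}

In summary, Page's conclusion that a mirror can bring the total entropy below $A/4$ is confirmed by quantum field theory for scalars, and the effect is larger than he estimated. The greatest one-loop deficit that a linear mirror near the horizon can produce with a minimally coupled scalar is $\gamma_0A/(360\pi D^2)$, between 20 and 24 times his value. With conformal coupling there is no bound of this form. A conducting shell raises the entropy above $A/4$, so confining the thermal atmosphere does not by itself imply a deficit. Fermions and gravitons have not been treated here.

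\end{document}
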